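\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Cs}{\ensuremath{\mathrm{C}^\ast}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
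\newcommand{\Af}{\widehat{A}}

\begin{document}

\title[An elementary proof of a characterisation of selflessness]{An elementary proof of the Klisse--Pagliero characterisation of selflessness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Klisse and Pagliero showed that the first factor of a reduced amalgamated free product is existentially embedded precisely when a projection on a Hilbert space ultrapower satisfies two complementary compression relations and a vacuum condition. Their proof depends on Hadwin's non-separable version of Voiculescu's theorem and on a universal property which Hasegawa obtained from the theory of Cuntz--Pimsner algebras. We give a short proof, in full generality, which needs neither. One implication comes from the Hahn--Banach theorem and an Eilenberg swindle, the other from a Wold decomposition and the Cauchy--Schwarz inequality.
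\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Context and motivation}
Robert \cite{Rob25} calls a \Cs-probability space \emph{selfless} if its diagonal embedding into some ultrapower extends to a state-preserving embedding of a non-trivial reduced free product. The property has strong structural consequences, among them simplicity and, in the tracial case, strict comparison. An operator-valued theory is developed in \cite{GJKPR26}.

The hard part of verifying selflessness is to bound norms in the ultrapower by reduced free product norms. Ozawa \cite[Theorem~13]{Ozawa25} gave a sufficient condition in terms of an isometry. Klisse and Pagliero \cite{KP26} then found a necessary and sufficient condition in terms of a projection, valid with amalgamation. The purpose of this note is to give an elementary proof of their theorem.

\subsection*{The main theorem}
Throughout, $D\subseteq A_1,A_2$ are unital inclusions of \Cs-algebras with non-degenerate conditional expectations $\E_i\colon A_i\to D$, and
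\[
(A,\E):=(A_1,\E_1)\star_D(A_2,\E_2)
\]
is the reduced amalgamated free product. Diagonal embeddings into ultrapowers are denoted by $\Delta$. No separability is assumed.

\begin{maintheorem}[{\cite[Theorem~A]{KP26}}]\label{thm:A}
For a unital \Cs-subalgebra $B\subseteq A_1$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item For some ultrafilter $\cU$ there is a unital $\ast$-embedding $\theta\colon A\hookrightarrow A_1^\cU$ with
\[
\theta|_{A_1}=\Delta,\qquad \E_1^\cU\circ\theta=\Delta\circ\E,\qquad \theta(A_2)\subseteq B^\cU.
\]
\item For some ultrafilter $\cU$ and Hilbert spaces $\cH,\cK$ there are unital $\ast$-embeddings
\[
\pi_1\colon A_1\hookrightarrow\cB(\cH),\qquad \pi_2\colon A_2\hookrightarrow B^\cU\subseteq A_1^\cU,\qquad \rho\colon D\hookrightarrow\cB(\cK),
\]
an isometry $V\colon\cK\to\cH$ and a projection $p\in\cB(\cH^\cU)$ such that
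\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item $\pi_2|_D=\Delta|_D$;
\item $V^*\pi_1(a)V=\rho(\E_1(a))$ for all $a\in A_1$;
\item with $\sigma_1:=\pi_1^\cU\circ\Delta$ and $\sigma_2:=\pi_1^\cU\circ\pi_2$, all $a_1\in A_1$ and $a_2\in A_2$ satisfy
\begin{align*}
p\,\sigma_1(a_1)\,p&=\sigma_1(\E_1(a_1))\,p,\\
p^\perp\sigma_2(a_2)\,p^\perp&=\sigma_1(\E_2(a_2))\,p^\perp,\\
p\,\sigma_1(a_1)\,V^\cU&=0.
\end{align*}
\end{enumerate}
\end{enumerate}
\end{maintheorem}

The case $D=\mathbb C$ gives the characterisation of selfless inclusions in \cite[Theorem~B]{KP26}. The two implications are Propositions~\ref{prop:forward} and~\ref{prop:converse} below. It is convenient to have a name for the first two relations in (c). Let $\Af$ be the full amalgamated free product of $A_1$ and $A_2$ over $D$, and let $q\colon\Af\to A$ be the quotient map.

\begin{definition*}
Let $\sigma$ be a representation of $\Af$ or of $A$ on $\cL$. A projection $p\in\cB(\cL)$ is a \emph{ping-pong projection} for $\sigma$ if, for all $a_1\in A_1$ and $a_2\in A_2$,
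\[
p\,\sigma(a_1)\,p=\sigma(\E_1(a_1))\,p,\qquad p^\perp\sigma(a_2)\,p^\perp=\sigma(\E_2(a_2))\,p^\perp.
\]
\end{definition*}

The analytic content of ``(ii)$\Rightarrow$(i)'' is the following part of Hasegawa's universal property \cite[Corollary~4.2.7]{Has}, which we prove from scratch.

\begin{maintheorem}[Hasegawa]\label{thm:B}
A representation of $\Af$ which has a ping-pong projection vanishes on $\ker q$.
\end{maintheorem}

\subsection*{The method and earlier work}
In \cite{KP26}, ``(i)$\Rightarrow$(ii)'' is deduced from Hadwin's non-separable version \cite[Theorem~3.14]{Had81} of Voiculescu's theorem. The converse invokes Hasegawa's result, which is proved by identifying a Cuntz--Pimsner algebra and applying gauge-invariant uniqueness \cite{Kat04}. We replace these two inputs as follows.

For ``(i)$\Rightarrow$(ii)'' no approximate unitary equivalence is needed. After enlarging the ultrafilter, every state of $A$ becomes a vector state. With enough multiplicity, the resulting representation extends \emph{on the same Hilbert space} to a \Cs-algebra generated by $A$ and a ping-pong projection.

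For Theorem~\ref{thm:B} we split the Hilbert space in two. On the part generated by wandering vectors, matrix coefficients are given by the conditional expectations of $A$ onto its factors. On the remaining part, Cauchy--Schwarz bounds an element of length $n$ by $\sqrt{2n+1}$ times its reduced norm, and taking powers removes the constant.

Apart from the basic properties of $A$ recalled in Section~\ref{sec:prelim}, we use only the Hahn--Banach theorem and the GNS and Stinespring constructions.

Several ideas are borrowed. From \cite{KP26} we keep the separation of the subspace generated by $V^\cU$, the Fubini ultrafilter, the choice of cardinal, and the word computation behind the preservation of expectations. That ultrapowers make approximate properties of representations exact is well known; see \cite{GH01,Arg10}. Extending states is the usual way to produce boundary realisations of group representations; see \cite{HKS19}. Representations induced from the factors play a similar role to our wandering part in \cite{BD01}. For groups acting on trees, Ozawa \cite[Section~2]{Ozawa25} proves a relative of Theorem~\ref{thm:B} by averaging along geodesics. Finally, removing a polynomial constant by taking powers is a standard device, which Pisier \cite{Pis12} applied to free products together with the Ricard--Xu inequality \cite{RX06}. Here the short Lemma~\ref{lem:estimate} takes the place of that inequality.

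\subsection*{Statement on the use of AI}
The arguments and the text of this note were produced by an AI system.

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{General notation}
Representations are unital $\ast$-representations, and inner products are linear in the second variable. We write $[S]$ for the closed linear span of a set $S$ of vectors, $|S|$ for cardinality, and $p^\perp:=1-p$. One representation \emph{contains} another if it has a subrepresentation unitarily equivalent to it. The \emph{dimension} of a representation is that of its Hilbert space.

\subsection{Ultrapowers}
Let $\cU$ be an ultrafilter on a set $I$. The class of a bounded family in a \Cs-algebra or Hilbert space ultrapower is written $(a_s)_{s\to\cU}$, and a superscript $\cU$ on a bounded map means that it is applied coordinatewise. A representation $\pi$ of a \Cs-algebra $C$ on $\cH$ induces a representation $\pi^\cU$ of $C^\cU$ on $\cH^\cU$, which is faithful if $\pi$ is.

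Given an ultrafilter $\cW$ on $J$, the Fubini ultrafilter $\cV=\cU\otimes\cW$ on $I\times J$ is determined by $\lim_{(s,t)\to\cV}=\lim_{t\to\cW}\lim_{s\to\cU}$. Regarding families indexed by $I$ as constant in $t$ defines a unital $\ast$-embedding $\iota\colon C^\cU\hookrightarrow C^\cV$.

\subsection{Amalgamated free products}
We refer to \cite[Section~4.7]{BO08}. Put $A_i^\circ:=\ker\E_i$. A \emph{reduced word} of \emph{length} $k\geq1$ and \emph{type} $(i_1,\dots,i_k)$ is a product $a_1\cdots a_k$, in $\Af$ or in $A$, with $a_l\in A_{i_l}^\circ$ and $i_l\neq i_{l+1}$. Elements of $D$ count as reduced words of length $0$ and empty type. Multiplication by $D$ preserves types, and the reduced words span a dense $\ast$-subalgebra. If $a\in A_i$ and $w=a_1w'$ is a reduced word with first letter $a_1\in A_{i_1}^\circ$, then $aw$ is a sum of two reduced words:
\begin{equation}\label{eq:multiply}
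aw=\begin{cases}
(a-\E_i(a))\,w+\E_i(a)\,w&\text{if } i\neq i_1,\\
(aa_1-\E_i(aa_1))\,w'+\E_i(aa_1)\,w'&\text{if } i=i_1.
\end{cases}
\end{equation}

The conditional expectation $\E\colon A\to D$ vanishes on reduced words of positive length. It is non-degenerate: if $\E(y^*x^*xy)=0$ for all $y\in A$, then $x=0$. If $v=av'$ and $w=bw'$ are reduced words with first letters $a,b\in A_i^\circ$, then $v'^*(a^*b-\E_i(a^*b))w'$ is reduced of positive length, so
\begin{equation}\label{eq:cancel}
\E(v^*w)=\E\bigl(v'^*\,\E_i(a^*b)\,w'\bigr).
\end{equation}
If instead the first letters come from different factors, or exactly one of the words has length $0$, then $v^*w$ is itself reduced of positive length. By induction,
\begin{equation}\label{eq:orthogonal}
\E(v^*w)=0\quad\text{for reduced words $v,w$ of different types.}
\end{equation}

Compression of the free product module to its summand $L^2(A_i,\E_i)$ defines a conditional expectation $\F_i\colon A\to A_i$, which vanishes on every reduced word containing a letter from the other factor \cite[Lemma~1.1]{BD01}. In particular $\E_i\circ\F_i=\E$. We also write $\E$ and $\F_i$ for the maps $\E\circ q$ and $\F_i\circ q$ on $\Af$.

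\subsection{Ping-pong projections}
Given a representation $\sigma$ on $\cL$ and a projection $p$, put $\cL_1:=p\cL$ and $\cL_2:=p^\perp\cL$. Testing the defining relations on $D$ and on $A_i^\circ$ shows that $p$ is a ping-pong projection if and only if
\begin{equation}\label{eq:pingpong}
\sigma(D)\cL_i\subseteq\cL_i\quad\text{and}\quad\sigma(A_i^\circ)\cL_i\subseteq\cL_{3-i}\qquad(i=1,2).
\end{equation}
In that case every reduced word $w$ of type $(i_1,\dots,i_k)$, $k\geq1$, satisfies
\begin{equation}\label{eq:word}
\sigma(w)\cL_{i_k}\subseteq\cL_{3-i_1}.
\end{equation}
The standard example is the Fock representation.

\begin{lemma}\label{lem:fock}
Let $\rho$ be a representation of $D$ on $\cK$, and let $(\lambda,\cF,V)$ be a minimal Stinespring dilation of $\rho\circ\E$; that is, $V^*\lambda(x)V=\rho(\E(x))$ for $x\in A$, and $\cF=[\lambda(A)V\cK]$. Then $\lambda$ has a ping-pong projection $p$ with $p\lambda(A_1)V=0$. If $\rho$ is faithful, so is $\lambda$.
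\end{lemma}

\begin{proof}
For each type, take the closed span of the spaces $\lambda(w)V\cK$ with $w$ of that type. By \eqref{eq:orthogonal}, $\cF$ is the orthogonal sum of these $D$-invariant subspaces. Let $p$ project onto the sum over the types beginning with $2$. Then \eqref{eq:pingpong} holds. The space $\lambda(A_1)V\cK$ involves only the empty type and the type $(1)$, so $p$ annihilates it. Finally, $\lambda(x)=0$ implies $\rho(\E(y^*x^*xy))=0$ for all $y\in A$, which forces $x=0$ when $\rho$ is faithful.
\end{proof}

\section{Proof of the characterisation}

\subsection{From an embedding to a projection}
Let $\pi_0$ be the universal representation of $A_1$, acting on $\cH_0$. Every state of $A_1$ is a vector state of $\pi_0$.

\begin{lemma}\label{lem:states}
Let $\theta\colon A\hookrightarrow A_1^\cU$ be a unital $\ast$-embedding. There is an ultrafilter $\cW$ such that, for $\cV:=\cU\otimes\cW$, the representation $\pi_0^\cV\circ\iota\circ\theta$ contains every cyclic representation of $A$.
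\end{lemma}

\begin{proof}
A family $(\omega_s)_{s\in I}$ of states of $A_1$ defines a state $\psi$ of $A$ by $\psi(x):=\lim_{s\to\cU}\omega_s(a_s)$, where $\theta(x)=(a_s)_{s\to\cU}$. The set $\Sigma$ of such states is convex. For $x\geq0$ we may take $a_s\geq0$ and $\omega_s(a_s)=\|a_s\|$, so $\sup_{\psi\in\Sigma}\psi(x)=\|x\|$. It follows that $\Sigma$ is weak$^*$ dense in the state space. Otherwise the Hahn--Banach theorem would give a state $\omega$ and a self-adjoint $x$, positive after adding a scalar, with $\omega(x)>\sup_{\psi\in\Sigma}\psi(x)=\|x\|$.

Let $\cW$ be a cofinal ultrafilter on the directed set $J$ of non-empty finite subsets of $A$. Given a state $\omega$ and $t\in J$, choose $\psi_t\in\Sigma$ within $1/|t|$ of $\omega$ on $t$. Realise the states of $A_1$ which define $\psi_t$ by unit vectors $\xi_{s,t}\in\cH_0$. Then $\xi:=(\xi_{s,t})_{(s,t)\to\cV}$ satisfies
\[
\langle\xi,\pi_0^\cV(\iota(\theta(x)))\xi\rangle=\lim_{t\to\cW}\psi_t(x)=\omega(x)\qquad(x\in A),
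\]
and hence generates a copy of the GNS representation of $\omega$.
\end{proof}

\begin{lemma}\label{lem:swindle}
Let $A\subseteq T$ be a unital inclusion of \Cs-algebras and let $\kappa\geq|T|$ be a cardinal. Let $\gamma$ be a representation of $A$ of dimension at most $\kappa$ which contains every representation of $A$ of dimension at most $\kappa$. Then $\gamma$ extends to a representation of $T$ on the same Hilbert space.
\end{lemma}

\begin{proof}
Write $\gamma$ as a sum of at most $\kappa$ cyclic representations and extend the corresponding states to $T$. The sum $\tau$ of the GNS representations of these extensions has dimension at most $\kappa$, and $\tau|_A$ contains $\gamma$. Let $\alpha$ be the restriction to $A$ of the countably infinite multiple of $\tau$. Then $\alpha\oplus\alpha\cong\alpha$ and $\alpha\oplus\gamma\cong\alpha$. By hypothesis, $\gamma\cong\alpha\oplus\delta$ for some $\delta$. Therefore
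\[
\gamma\cong\alpha\oplus\alpha\oplus\delta\cong\alpha\oplus\gamma\cong\alpha,
\]
and $\alpha$ extends to $T$.
\end{proof}

\begin{proposition}\label{prop:forward}
In Theorem~\ref{thm:A}, \textup{(i)} implies \textup{(ii)}. Moreover, $\rho$ may be any prescribed faithful representation of $D$.
\end{proposition}

\begin{proof}
Let $\theta$ be as in (i), take $\cV$ on $I\times J$ from Lemma~\ref{lem:states}, and put $\Theta:=\iota\circ\theta$. Then (i) also holds for $\cV$ and $\Theta$. We verify (ii) for the ultrafilter $\cV$ and $\pi_2:=\Theta|_{A_2}$, for which (a) is clear.

Let $(\lambda,\cF,V)$ and a ping-pong projection $p_0$ be given by Lemma~\ref{lem:fock}. As $\lambda$ is faithful, we may regard $A$ as a subalgebra of $T:=\Cs(\lambda(A),p_0)$. Choose a cardinal $\mu$ at least as large as $|T|$, $|\cF|$, $|\cH_0|$ and $|I\times J|$, and set
\[
\kappa:=2^\mu,\qquad \cH:=\cF\oplus\cH_0^{\oplus\kappa},\qquad \pi_1:=\lambda|_{A_1}\oplus\pi_0^{\oplus\kappa}.
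\]
Viewing $V$ as a map into $\cH$, we obtain (b). A vector of $\cH$ has only countably many non-zero components, so $|\cH|\leq\kappa^{\aleph_0}=\kappa$ and $\dim\cH^\cV\leq\kappa^\mu=\kappa$.

Consider the representation $\beta:=\pi_1^\cV\circ\Theta$ of $A$. Condition (c) asks precisely for a ping-pong projection $p$ for $\beta$ with $p\beta(A_1)V^\cV=0$. We construct it separately on the reducing subspace $\cM:=[\beta(A)V^\cV\cK^\cV]$ and on its complement.

By (b) and (i), every $x\in A$ satisfies
\[
(V^\cV)^*\beta(x)V^\cV=\rho^\cV(\E_1^\cV(\Theta(x)))=(\rho^\cV\circ\Delta)(\E(x)).
\]
Thus Lemma~\ref{lem:fock}, applied to $\rho^\cV\circ\Delta$, provides a ping-pong projection $p'$ for $\beta|_\cM$ with $p'\beta(A_1)V^\cV=0$.

Since $\cF^\cV$ is $\beta$-invariant and contains the range of $V^\cV$, it contains $\cM$. The $\kappa$ summands $\cH_0$ of $\cH$ therefore give $\kappa$ mutually orthogonal copies of $\pi_0^\cV\circ\Theta$ inside $\gamma:=\beta|_{\cM^\perp}$. By Lemma~\ref{lem:states}, $\gamma$ contains every sum of at most $\kappa$ cyclic representations, and hence every representation of dimension at most $\kappa$. Lemma~\ref{lem:swindle} extends $\gamma$ to a representation $\widetilde\gamma$ of $T$ on $\cM^\perp$. The ping-pong relations for $p_0$ are identities in $T$, so $\widetilde\gamma(p_0)$ is a ping-pong projection for $\gamma$. Now $p:=p'\oplus\widetilde\gamma(p_0)$ satisfies (c).
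\end{proof}

\subsection{From a projection to an embedding}
Until the end of the proof of Theorem~\ref{thm:B}, we fix a representation $\sigma$ of $\Af$ on $\cL=\cL_1\oplus\cL_2$ with a ping-pong projection, and abbreviate $\sigma(x)\xi$ to $x\xi$. Define the \emph{wandering subspaces}
\[
\cS_i:=[A_i\cL_i]^\perp\qquad(i=1,2).
\]
The space $\cS_i$ is $A_i$-invariant. By \eqref{eq:pingpong} we have $[A_i\cL_i]=\cL_i\oplus[A_i^\circ\cL_i]$, so that
\begin{equation}\label{eq:split}
\cL_{3-i}=\cS_i\oplus[A_i^\circ\cL_i].
\end{equation}

\begin{lemma}\label{lem:wandering}
For $\xi,\eta\in\cS_i$ and $x\in\Af$ we have $\langle\xi,x\eta\rangle=\langle\xi,\F_i(x)\eta\rangle$.
\end{lemma}

\begin{proof}
This is trivial for $x\in A_i$. By linearity and continuity, it remains to consider a reduced word $x$ containing a letter from $A_{3-i}^\circ$, for which $\F_i(x)=0$. Write $x=awb$, where $a,b\in A_i$ and $w$ is a reduced word beginning and ending in $A_{3-i}^\circ$. Then $b\eta\in\cS_i\subseteq\cL_{3-i}$, so $wb\eta\in\cL_i$ by \eqref{eq:word}. Hence $x\eta\in A_i\cL_i$, which is orthogonal to $\xi$.
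\end{proof}

Call a pair $(w,\xi)$ \emph{admissible of length $k$} if $w$ is a reduced word of type $(i_1,\dots,i_k)$ and $\xi\in\cL_{i_k}$. For $k=0$ we allow any $\xi\in\cL$. Put
\[
\cR_k:=[\,w\xi\mid (w,\xi)\text{ admissible of length }k\,].
\]

\begin{lemma}\label{lem:gram}
If $(v,\xi)$ and $(w,\eta)$ are admissible of the same length $k$, then
\[
\langle v\xi,w\eta\rangle=\langle\xi,\E(v^*w)\eta\rangle.
\]
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being clear. If $v$ and $w$ begin in different factors, both sides vanish by \eqref{eq:word} and \eqref{eq:orthogonal}. Otherwise $v=av'$ and $w=bw'$ with $a,b\in A_i^\circ$, and both $v'\xi$ and $w'\eta$ lie in $\cL_i$. The compression relation on $\cL_i$ gives
\[
\langle v\xi,w\eta\rangle=\langle v'\xi,a^*b\,w'\eta\rangle=\langle v'\xi,\E_i(a^*b)w'\eta\rangle.
\]
The pairs $(v',\xi)$ and $(\E_i(a^*b)w',\eta)$ are admissible of length $k-1$, so the induction hypothesis and \eqref{eq:cancel} complete the proof.
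\end{proof}

\begin{lemma}\label{lem:estimate}
Let $x\in\Af$ be a linear combination of products of at most $n$ elements of $A_1\cup A_2$. Then
\[
\|\sigma(x)|_{\cR_n}\|\leq\sqrt{2n+1}\,\|q(x)\|.
\]
\end{lemma}

\begin{proof}
Equip the algebraic tensor product $\Af\odot\cL$ with the semi-inner product
\[
\langle y\otimes\xi,z\otimes\eta\rangle_\E:=\langle\xi,\E(y^*z)\eta\rangle.
\]
This is the pull-back under $q$ of the Stinespring form of the completely positive map $\sigma|_D\circ\E$ on $A$. Consequently, left multiplication satisfies $\|x\zeta\|_\E\leq\|q(x)\|\,\|\zeta\|_\E$.

Define $m\colon\Af\odot\cL\to\cL$ by $m(y\otimes\xi):=y\xi$, and let $Z_k$ be the linear span of the tensors $w\otimes\xi$ with $(w,\xi)$ admissible of length $k$. The spaces $Z_k$ are mutually orthogonal by \eqref{eq:orthogonal}, and $m$ is isometric on each of them by Lemma~\ref{lem:gram}.

In \eqref{eq:multiply}, each word on the right either has length $0$ or ends in the same factor as $w$. Hence
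\[
A_iZ_k\subseteq Z_{k-1}+Z_k+Z_{k+1}\qquad(k\geq1).
\]
Starting from $Z_n$, we cannot reach $Z_0$ in fewer than $n$ steps, so this inclusion may be applied $n$ times. For $\zeta\in Z_n$ we thus get $x\zeta=\sum_{k=0}^{2n}\zeta_k$ with $\zeta_k\in Z_k$. By the Cauchy--Schwarz inequality,
\begin{align*}
\|x\,m(\zeta)\|=\|m(x\zeta)\|\leq\sum_{k=0}^{2n}\|\zeta_k\|_\E
&\leq\sqrt{2n+1}\,\|x\zeta\|_\E\\
&\leq\sqrt{2n+1}\,\|q(x)\|\,\|m(\zeta)\|.
\end{align*}
Since $m(Z_n)$ is dense in $\cR_n$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By \eqref{eq:split}, $\cS:=\cS_1\oplus\cS_2$ is the orthogonal complement of $\cR_1$. The subspace $\cN:=[\Af\cS]$ reduces $\sigma$. If $z\in\ker q$, $y\in\Af$ and $\xi\in\cS_i$, then Lemma~\ref{lem:wandering} gives
\[
\|zy\xi\|^2=\langle\xi,\F_i(y^*z^*zy)\xi\rangle=0.
\]
So $\sigma(\ker q)$ vanishes on $\cN$. It remains to treat $\sigma':=\sigma|_{\cN^\perp}$.

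\medskip
\emph{Claim.} $\cN^\perp\subseteq\cR_n$ for every $n\geq1$.

\smallskip
\emph{Proof of the claim.} For $k\geq1$, let $\cN_k\subseteq\cN$ be the closed span of the vectors $v\xi$ with $(v,\xi)$ admissible of length $k$ and $\xi\in\cS$. The space $\cR_{k+1}$ is the closed span of the vectors $w\eta$ with $(w,\eta)$ admissible of length $k$ and $\eta\in A_{j}^\circ\cL_{j}$, where $j=3-i_k$ and $i_k$ is the last index of $w$. By \eqref{eq:split}, $\cN_k$ and $\cR_{k+1}$ together span a dense subspace of $\cR_k$. They are orthogonal, because Lemma~\ref{lem:gram} gives $\langle v\xi,w\eta\rangle=\langle\xi,\E(v^*w)\eta\rangle$, where $\E(v^*w)\eta\in\cR_1$ and $\xi\perp\cR_1$. Thus $\cR_k=\cN_k\oplus\cR_{k+1}$, and
\[
\cL=\cS\oplus\cN_1\oplus\dots\oplus\cN_{n-1}\oplus\cR_n.
\]
All summands but the last lie in $\cN$, which proves the claim.

\medskip
Let $x$ be as in Lemma~\ref{lem:estimate}. Applying that lemma to $(x^*x)^r$, with $2nr$ in place of $n$, and using the claim, we obtain
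\[
\|\sigma'(x)\|^{2r}=\|\sigma'((x^*x)^r)\|\leq\sqrt{4nr+1}\,\|q(x)\|^{2r}.
\]
Taking $2r$-th roots and letting $r\to\infty$ yields $\|\sigma'(x)\|\leq\|q(x)\|$. Such elements $x$ are dense in $\Af$, so $\sigma'$ vanishes on $\ker q$ as well.
\end{proof}

\begin{proposition}\label{prop:converse}
In Theorem~\ref{thm:A}, \textup{(ii)} implies \textup{(i)}, with the same ultrafilter and with $\theta|_{A_2}=\pi_2$.
\end{proposition}

\begin{proof}
By (a), the maps $\Delta$ and $\pi_2$ combine to a unital $\ast$-homomorphism $\widehat\theta\colon\Af\to A_1^\cU$. By (c), $p$ is a ping-pong projection for $\sigma:=\pi_1^\cU\circ\widehat\theta$. Theorem~\ref{thm:B} and the faithfulness of $\pi_1^\cU$ give $\widehat\theta=\theta\circ q$ for a unital $\ast$-homomorphism $\theta\colon A\to A_1^\cU$. It satisfies $\theta|_{A_1}=\Delta$ and $\theta(A_2)=\pi_2(A_2)\subseteq B^\cU$.

The third relation in (c) says that the range of $V^\cU$ lies in the wandering subspace $\cS_1$ of $\sigma$. Using (b) and Lemma~\ref{lem:wandering}, we find for $x\in\Af$ that
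\[
\rho^\cU\bigl(\E_1^\cU(\widehat\theta(x))\bigr)=(V^\cU)^*\sigma(x)V^\cU=(V^\cU)^*\sigma(\F_1(x))V^\cU=\rho^\cU\bigl(\Delta(\E(x))\bigr).
\]
As $\rho^\cU$ is faithful, $\E_1^\cU\circ\theta=\Delta\circ\E$. In particular, $\theta(x)=0$ implies $\E(y^*x^*xy)=0$ for all $y\in A$, and so $\theta$ is injective.
\end{proof}

Propositions~\ref{prop:forward} and~\ref{prop:converse} together prove Theorem~\ref{thm:A}.

\begin{remark}
If $A_1$ and $A_2$ are separable and $\cU$ is a free ultrafilter on $\mathbb N$, then Proposition~\ref{prop:forward} also holds without changing the ultrafilter. It suffices to see that the set $\Sigma$ in the proof of Lemma~\ref{lem:states} contains every state $\omega$, since that lemma then holds with $\cU$ and $\theta$ in place of $\cV$ and $\iota\circ\theta$. Let $(x_r)_{r\geq1}$ be dense in $A$, and write $\theta(x_r)=(a_{r,s})_{s\to\cU}$. By density of $\Sigma$, there are states $\omega_{n,s}$ of $A_1$ such that for every $n\geq1$,
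\[
I_n:=\{s\geq n\mid |\omega_{n,s}(a_{r,s})-\omega(x_r)|<1/n\text{ for all }r\leq n\}\in\cU.
\]
Put $\omega_s:=\omega_{n,s}$ for the largest $n$ with $s\in I_n$, and choose $\omega_s$ arbitrarily if there is no such $n$. Then $|\omega_s(a_{r,s})-\omega(x_r)|<1/n$ whenever $s\in I_n$ and $r\leq n$, so the family $(\omega_s)_s$ defines $\omega$.
\end{remark}

\end{document}
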